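# Stability in difference fields and the additive group

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $\phi$ be a rational self-map of $\mathbb P^1$ over an algebraically closed field of characteristic $p>0$, whose degree is not a power of $p$, and let $(Y,\psi)$ be any algebraic dynamics. We show that every finite equivariant cover of $(\mathbb P^1\times Y,\phi\times\psi)$ is dominated by a product of finite covers of the two factors (4.5). Some hypothesis on $\phi$ is needed, since the cover $z^p-z=xy$ of the plane commutes with Frobenius. More generally, we determine when such a splitting holds for arbitrary systems of difference equations. The only obstruction is the additive group.

In model-theoretic terms, this decides which types of ACFA are stationary, and which are stable and stably embedded. In characteristic $0$, Chatzidakis and Hrushovski proved that modular types are stable and stably embedded [CH1]. In characteristic $p$ the dichotomy theorem persists [CHP], but stability does not: some modular subgroups of $\mathbb G_a$ carry a definable pairing with another group ([CH1, Example 6.5]; see [C, Example 1.4] for equations of order one). The main theorem of [CH2] recovers stability for modular subgroups of semi-abelian varieties, and that paper ends by asking whether $\mathbb G_a$ has any stable definable subgroups. To our knowledge there was no general result for trivial types.

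Call an element *additive* over a difference field if it is a zero of a nonzero additive difference polynomial over that field. Our main result, Theorem 4.2, is the following.

> *Let $E$ be an algebraically closed difference field. Then $tp(a/E)$ is stationary if and only if it is orthogonal to the fixed fields and no element of $\operatorname{acl}(Ea)\setminus E$ is additive over $E$. It is stable and stably embedded if and only if, for every algebraically closed difference field $F\supseteq E$, no element of $\operatorname{acl}(Fa)\setminus F$ is additive over $F$.*

It follows that every trivial type of SU-rank $1$ is stable and stably embedded. It also follows that a definable subgroup of an algebraic group is stable and stably embedded exactly when it is modular and its Zariski closure has semi-abelian identity component. This contains the theorem of [CH2] and shows that its hypothesis is necessary. In particular no infinite definable subgroup of $\mathbb G_a$ is stable and stably embedded.

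We then describe what happens when stability fails. For any modular type, the covers responsible have $p$-groups as Galois groups, and for a minimal one they all come from the additive pairing (Theorem 5.2). This also answers the question of [CH2] in its weaker reading: the structure induced on a minimal modular subgroup of $\mathbb G_a$ is stable if and only if the group is not self-dual (Theorem 5.3).

The idea of studying wild ramification at recurrent valuations comes from [CH2], where it is applied to monomial valuations on a torus. Here we use all valuations on one factor of a product. To each ramified one we attach a canonical object on the *other* factor: a simpler cover, a divisor, or a module of finite rank over the Frobenius. There are only countably many such objects, so an invariant measure produces a periodic one. Periodic divisors are handled by an argument in the style of Jouanolou, Hrushovski and Cantat; see [BMT] for that circle of results, including a partial one in characteristic $p$. The pairing is the difference analogue of the one between the kernels of an additive polynomial and its adjoint [P].

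Section 1 fixes notation and recalls what we need about ACFA. Section 2 treats the additive group, and Section 3 contains the lemmas on divisors and valuations. The main theorem is proved in Section 4. Section 5 deals with modular types.

## 1. Notation, preliminary definitions and results

**1.1. Conventions.** The characteristic is $p>0$, difference fields are inversive, and $(\Omega,\sigma)$ is a large saturated model of ACFA. We write $\mathrm{Fr}(x)=x^p$, $\wp(x)=x^p-x$ and $\Omega[N]=(\Omega,\sigma^N)$. The letters $A,B,E,F$ denote small algebraically closed difference subfields of $\Omega$.

We call $(A,B)$ a *pair over $E$* if $A$ and $B$ contain $E$ and are independent over $E$. Unmarked tensor products are over $E$. For a pair, $A\otimes B$ is a perfect, integrally closed domain whose fraction field is the compositum $AB$.

An extension $L$ of a difference field $K$ is *$\sigma$-stable* if $\sigma(L)=L$. For $L/K$ Galois, this depends only on $\sigma|_K$. The Galois closure of a finite separable $\sigma$-stable extension is $\sigma$-stable.

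**1.2. Basic results on ACFA.** We use the following freely ([CH1, §1], [CH2, §1]). The set $\operatorname{acl}(C)$ is the smallest algebraically closed difference field containing $C$, and types are isomorphism types of algebraic closures. Every small difference field extension of $E$ embeds in $\Omega$ over $E$. The theory is supersimple and eliminates imaginaries. Independence is algebraic independence of algebraic closures, and the independence theorem holds over $E$. Each $(\Omega,\sigma^N\mathrm{Fr}^m)$ with $N\geq1$ is a model of ACFA. We also need three specific facts.

**(a)** (Babbitt; [CH2, Theorem 1.4].) Two extensions of $\sigma$ from a perfect difference field $K$ to $K^{alg}$ are conjugate over $K$ if their restrictions to each finite $\sigma$-stable Galois extension are conjugate.

**(b)** ([CH1, Remark 1.9(2)].) If $A,B,F$ are independent over $E$, then $(AB)^{alg}\cap(AF)^{alg}(BF)^{alg}=AB$. So the Galois group of an extension of $AB$ is unchanged when $E,A,B$ are replaced by $F,\operatorname{acl}(AF),\operatorname{acl}(BF)$.

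**(c)** ([CH1, 1.12].) A difference field extension $K$ of $(A,\sigma^N)$ can be embedded in $\Omega[N]$ over $A$ so that $K,\sigma K,\dots,\sigma^{N-1}K$ are independent over $A$.

**1.3. Fixed fields and additive elements.** We say that $A$ is *non-orthogonal to a fixed field* over $E$ if there are a pair $(A,F)$ over $E$ and an element $c\in\operatorname{acl}(AF)\setminus F$ fixed by some $\tau=\sigma^N\mathrm{Fr}^m$ with $N\geq1$, $m\in\mathbb Z$. It is enough to have $\tau(c)=\lambda c$ with $\lambda\in F^\times$: enlarge $F$ and divide by another solution. The property persists when $A$ is enlarged, or when the base is extended independently of $A$. By 1.2(c), if it holds for $\sigma^N\mathrm{Fr}^m$ then it holds for $\sigma$.

An element $c$ is *additive* over $E$ if $\sum e_{ij}\sigma^i(c)^{p^j}=0$ for some $e_{ij}\in E$ not all zero. Equivalently, $c$ lies in an $E$-definable subgroup of $\mathbb G_a$ of finite SU-rank. Elements of fixed fields are additive.

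**1.4. Modularity.** The following facts are not used in the proof of Theorem 4.2.

By [CHP] (see [CH2, 1.6]), a type is modular, that is one-based, if and only if all its extensions to algebraically closed sets are orthogonal to the fixed fields. A non-modular type of SU-rank $1$ is almost internal to a fixed field. Modular types have finite rank. Modularity is preserved by extending the base, by forming tuples, by algebraic closure, and by passing to $\Omega[N]$. A definable group with a modular generic type is modular. We call $A=\operatorname{acl}(Ea)$ modular over $E$ when $tp(a/E)$ is.

We use [CHP, 7.6] in the following form (see [CH2, Theorem 1.7]).

> $(*)$ *Let $H$ be a modular $E$-definable subgroup of an algebraic group, $b\in H$ and $F\supseteq E$. Then the algebraic locus of $b$ over $F$ is a coset of a connected algebraic subgroup defined over $E$.*

**Lemma 1.5.** *Let $a$ and $a'\in\operatorname{acl}(Ea)$ be finite tuples. If $tp(a'/E)$ is not stationary, then $tp(a/E)$ is neither stationary nor stable and stably embedded.*

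*Proof.* We may assume that $a'$ contains $a$. Suppose that $tp(a'/E)$ has two non-forking extensions to $B$. For any cardinal $\kappa$, the independence theorem gives $2^\kappa$ non-forking extensions to a union of $\kappa$ independent copies of $B$. At most $\mu$ of them induce the same type on $a$, where $\mu$ is the finite number of conjugates of $a'$ over $Ea$. ∎

Together with [CH1, Appendix, Lemma 2], this shows that a type is stable and stably embedded if and only if all its extensions to algebraically closed sets are stationary.

## 2. Subgroups of the additive group

**2.1. Modules over the Frobenius.** For an algebraically closed field $k$, let $\Lambda_k=k[\mathrm{Fr},\mathrm{Fr}^{-1}]$ be the ring of twisted Laurent polynomials. It is a left and right principal ideal domain. Let $D_k$ be its skew field of fractions, with the anti-involution $(\lambda\mathrm{Fr}^i)^*=\mathrm{Fr}^{-i}\lambda$. We omit the subscript when $k=E$.

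Every perfect $k$-algebra is a $\Lambda_k$-module. A submodule $M'\subseteq M$ is *saturated* if $M/M'$ is torsion-free. For $A\supseteq E$, the torsion submodule of $A$ is $E$, and $A/E$ is a vector space over $D$.

A *$\sigma$-space* is a finite-dimensional $D$-space with a bijective semilinear action of $\sigma$. An element of $A$ is additive over $E$ if and only if its class lies in a $\sigma$-space contained in $A/E$. It suffices that the class lie in a finite-dimensional subspace stable under a power of $\sigma$. Indeed, linear dependence of its transforms gives an additive equation with a constant term $e$, and a nonzero $e$ is removed by applying $\sigma-\sigma(e)/e$.

For $\Lambda_k$-modules $M,N$, let $h_k(M,N)$ be the cokernel of $\wp=\mathrm{Fr}\otimes\mathrm{Fr}-1$ on $M\otimes_kN$.

**Lemma 2.2.** *Let $N$ be torsion-free. Then $M\mapsto h_k(M,N)$ is exact. For each finite subset $\Phi$ of $h_k(M,N)$ there is a smallest saturated submodule $M'\subseteq M$ with $\Phi\subseteq h_k(M',N)$, and it has finite rank.*

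We call $M'$ the *support* of $\Phi$.

*Proof.* Suppose $\wp(z)=0$. The smallest $k$-subspace $N'$ with $z\in M\otimes_kN'$ is finite-dimensional and stable under $\mathrm{Fr}$. It is therefore torsion, hence zero. So $\wp$ is injective, and the snake lemma gives exactness. In particular $h_k(-,N)$ commutes with finite intersections of submodules.

Now choose a saturated $M'$ of least rank with $\Phi\subseteq h_k(M',N)$. Its intersection with any other such submodule is saturated and has the same finite rank, so equals $M'$. ∎

**2.3. Duality.** In $h(M,N)$ we have $gm\otimes n=m\otimes g^*n$ for $g\in\Lambda$. Thus $h(M,N)=M\otimes_\Lambda N$, where $M$ is made a right module through $*$. For a pair $(A,B)$ we have $h(E,B)=B/\wp B=0$ and $h(A,E)=0$. Hence
$$(A\otimes B)/\wp(A\otimes B)=(A/E)\otimes_D(B/E).\tag{1}$$
This group embeds in $AB/\wp(AB)$, because $A\otimes B$ is integrally closed.

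Let $V$ be a $\sigma$-space with basis $a_1,\dots,a_n$ and $\sigma(a_i)=\sum_jm_{ij}a_j$. Its *dual* $V^*$ has basis $b_1,\dots,b_n$, and $\sigma$ acts on it by the rule $\sum_im_{ij}^*\sigma(b_i)=b_j$. The fixed elements of $V\otimes_D(B/E)$ correspond to the equivariant linear maps $V^*\to B/E$. Duality matches stable subspaces of $V$ with stable quotients of $V^*$.

**Proposition 2.4.** *Let $A\supseteq E$.*

1. *If $(A,B)$ is a pair and the group (1) has a nonzero element fixed by $\sigma$, then $tp(A/E)$ has several non-forking extensions to $B$.*
2. *If $A\setminus E$ contains an element additive over $E$, then such a $B$ exists.*

*Proof.* For the first assertion, let $f$ represent the class, so that $\sigma(f)=f+\wp(g)$ with $g\in A\otimes B$. A root $z$ of $\wp(z)=f$ has degree $p$ over $AB$. The element $\sigma(z)-z-g$ lies in $\mathbb F_p$ and does not depend on the choice of $z$. It can be given any value by changing the extension of $\sigma$ to $AB(z)$. Embedding the resulting difference fields in $\Omega$ over $B$ gives distinct non-forking extensions.

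For the second, let $0\neq V\subseteq A/E$ be a $\sigma$-space of dimension $n$. Let $B$ be an algebraic closure of $E(b_1,\dots,b_n)$, with the $b_i$ algebraically independent. Identify the $D$-span of their classes in $B/E$ with $V^*$, and lift the elements $\sigma(b_i)\in V^*$ to elements $b_i'\in B$. The $b_i'$ are again a transcendence basis, so $\sigma|_E$ extends to an automorphism of $B$ sending $b_i$ to $b_i'$. Embed $B$ in $\Omega$ independently of $A$. The class of $\sum a_ib_i$ is nonzero and fixed. ∎

**Lemma 2.5.** *Let $A$ be modular over $E$, and let $a=(a_1,\dots,a_n)$ lift a basis of a $\sigma$-space contained in $A/E$. Then $a$ lies in a coset of a modular $E$-definable subgroup of $\mathbb G_a^n$, and the $a_i$ are algebraically independent over $E$.*

*Proof.* Clearing denominators gives $P\sigma(a)-Qa\in E^n$, where $P,Q$ are matrices over $\Lambda$ that are invertible over $D$. So $a$ lies in a coset of $H=\{x:P\sigma(x)=Qx\}$. Each element of $H$ generates a difference field of transcendence degree at most $n$ over $E$.

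Let $Y$ be the locus of $a$. Since the $a_i$ are linearly independent modulo $E$, the variety $Y$ lies in no coset of a proper algebraic subgroup. So a long enough sum of differences of independent realisations of $tp(a/E)$ is Zariski generic in $\mathbb G_a^n$. This sum is a generic of $H$ with modular type, so $H$ is modular. By $(*)$, applied to $a-a'$ over an independent realisation $a'$, the variety $Y$ is a coset. Hence $Y=\mathbb G_a^n$. ∎

## 3. Technical lemmas

**Lemma 3.1.** *Let $(A,B)$ be a pair over $E$, and $L$ a finite $\sigma$-stable Galois extension of $AB$. There are an algebraically closed difference field $B'\subseteq B$ of finite transcendence degree over $E$ and a $\sigma$-stable Galois extension $L'$ of $AB'$ such that $L=L'B$ and $[L':AB']=[L:AB]$.*

*Proof.* Let $C$ be an algebraically closed field between $E$ and $B$. Say that $L$ is *defined over* $C$ if it is generated over $AB$ by an element algebraic over $AC$. Since $AB/AC$ is regular, the minimal polynomial of that element has coefficients in $AC$. Choose such a field $C_0$ of least transcendence degree. We show that $C_0$ is contained in any other such field $C_1$.

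Suppose $t\in C_0\setminus C_1$, and let $P_0,P_1$ be the corresponding minimal polynomials. Choose a finitely generated $E$-algebra $R_0\subseteq C_0$ containing $t$ and defining $P_0$. Choose a finitely generated $C_1$-algebra $R$ with $R_0\subseteq R\subseteq B$, and a nonzero $\delta\in A\otimes R$, such that $P_0$ and $P_1$ define isomorphic algebras over $(A\otimes R)[1/\delta]$. We take $\delta$ divisible by the denominators of $P_0$ and $P_1$.

Since $t$ is transcendental over $C_1$ and $E$ is infinite, there is a $C_1$-homomorphism $\pi:R\to C_1$ with $\pi(t)\in E$ and $\pi(\delta)\neq0$. Then $\pi(P_0)$ and $P_1$ define the same extension of $AC_1$. So $L$ is defined over the algebraic closure of $\pi(R_0)$. As $\pi$ is not injective on $R_0$, this field has smaller transcendence degree than $C_0$, a contradiction.

Thus $C_0$ is unique, and hence $\sigma$-stable. Take $B'=C_0$ and $L'=L\cap(AB')^{alg}$. ∎

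**3.2. Divisors.** Let $A$ have finite transcendence degree over $E$, and let $k$ be an algebraically closed extension of $E$. Write $Ak$ for the fraction field of $A\otimes k$.

Let $K\subseteq A$ be finitely generated over $E$ with $K^{alg}=A$, and let $X$ be a normal projective model of $K$. The ring $K\otimes k$ is regular and Noetherian. Its height one primes are the prime divisors of $X_k$ that are not defined over $E$. The ring $A\otimes k$ is integral over it, and is the intersection of its own localisations at height one primes, which are valuation rings.

A *divisor* of $A\otimes k$ is the set of all primes lying over a nonempty finite set of height one primes of some $K\otimes k$. There are two examples, each of which is either empty or a divisor.

* The set of poles of finitely many elements of $Ak$.
* The set of height one primes that ramify in a finite Galois extension of $Ak$.

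For the second, note that $A\otimes k$ is obtained from $K\otimes k$ by an ind-étale extension followed by a purely inseparable one. Neither changes inertia groups.

**Proposition 3.3.** *Let $(A,B)$ be a pair over $E$, with $A$ of finite transcendence degree. If $A\otimes B$ has a $\sigma$-invariant divisor, then $A$ is non-orthogonal to a fixed field.*

*Proof.* **Step 1.** *Reduction to one invariant valuation.*

Let $I$ be the intersection of the primes in the divisor. It is an $A$-subspace of $A\otimes B$, so there is a smallest field $A_0$ between $E$ and $A$ such that $I$ is spanned by $I_0=I\cap(A_0\otimes B)$. Since $I$ is invariant under $\sigma$ and $\mathrm{Fr}$, the field $A_0$ is a perfect difference field. Since $I$ is invariant under $\operatorname{Aut}(A/K)$, with $K$ as in 3.2, we have $A_0\subseteq K^{perf}$. So $A_0$ is the perfect closure of the finitely generated field $K_0=A_0\cap K$.

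By faithful flatness, $I_0$ defines a hypersurface in the Noetherian space $\operatorname{Spec}(A_0\otimes B)$. Some power $\sigma^N$ fixes a component $P$ of it. The valuation of $A_0B$ at $P$ has value group $\mathbb Z[1/p]$, so $\sigma^N$ multiplies it by a power of $p$. By 1.3 we may replace $\sigma$ by a suitable $\sigma^N\mathrm{Fr}^m$, and assume that $\sigma$ preserves this valuation.

**Step 2.** *Divisor classes.*

For a pair $(A,F)$, let $\mathrm{Div}_F$ be the direct sum of the value groups at the height one primes of $A_0\otimes F$. Let $\mathrm{Cl}_F$ be the cokernel of $\operatorname{div}:(A_0F)^\times\to\mathrm{Div}_F$. The automorphism $\sigma$ acts on both groups.

Let $X$ be a normal projective model of $K_0$. A function on $X_F$ whose divisor is defined over $E$ is a scalar multiple of a function defined over $E$. So the kernel of $\operatorname{div}$ is $A_0^\times F^\times$.

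Let $J$ be the Picard variety of $X$. It classifies Weil divisors algebraically equivalent to $0$, modulo linear equivalence [La, IV.4]. Every divisor on $X_F$ is algebraically equivalent to one defined over $E$, and $J(F)/J(E)$ is uniquely divisible. Hence $\mathrm{Cl}_F=J(F)/J(E)$, functorially in the algebraically closed field $F$. It follows that each class $\xi$ comes from a smallest algebraically closed subfield $F_\xi$, of transcendence degree at most $\dim J$ over $E$. If $\sigma$ fixes $\xi$, then $F_\xi$ is $\sigma$-stable.

**Step 3.** *An eigenvector.*

Take $r>\dim J$ independent copies $B_1,\dots,B_r$ of $B$ over $E$, independent from $A$, and put $F=\operatorname{acl}(B_1\cdots B_r)$. The copies $P_i$ of $P$ give a $\sigma$-invariant element $\Delta=\sum P_i$ of $\mathrm{Div}_F$. Let $\xi$ be its class. The field of definition of $P_i$ is contained in $B_i$ and differs from $E$. So $\Delta$ cannot be defined over $F_\xi$.

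Let $F'$ be a copy of $F$ over $F_\xi$, independent from $AF$ over $F_\xi$, and let $\Delta'$ be the copy of $\Delta$. Then $\Delta'\neq\Delta$, and the two have the same class over $F''=\operatorname{acl}(FF')$. Write $\Delta-\Delta'=\operatorname{div}(g)$. Invariance gives $\sigma(g)=u\lambda g$ with $u\in A_0^\times$ and $\lambda\in F''^\times$.

Finally, take a copy $F'''$ of $F''$ over $E$ that is independent from $AF''$, with corresponding elements $g_1$ and $\lambda_1$. Then $\sigma(g/g_1)=(\lambda/\lambda_1)\,g/g_1$. The divisor of $g/g_1$ is nonzero, so $g/g_1\notin\operatorname{acl}(F''F''')$. Now apply 1.3. ∎

**3.4. Gauss valuations.** For the rest of this section, $(A,B)$ is a pair of countable fields of finite transcendence degree over $E$, and $L$ is a finite Galois extension of $AB$. We refer to [EP] for valuation theory.

Let $\mathcal V$ be the set of valuation rings of $B$ containing $E$. It is a closed subset of $2^B$, hence compact and metrisable. Each $v\in\mathcal V$ has a *Gauss extension* $\tilde v$ to $AB$, given by
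$$\tilde v\Big(\sum a_ib_i\Big)=\min_iv(b_i)\qquad(a_i\in A\text{ linearly independent over }E).$$
Its value group is that of $v$, which is divisible. Its residue field is $Ak$, where $k$ is the residue field of $v$. For $f\in AB$, the condition $\tilde v(f)\geq0$ is open and closed in $\mathcal V$.

Let $\Sigma$ be the set of $v\in\mathcal V$ such that $\tilde v$ has nontrivial inertia group in $L$.

**Lemma 3.5.** *The set $\Sigma$ is closed. If $L\neq AB$ and no height one prime of $A\otimes B$ ramifies in $L$, then $\Sigma\neq\emptyset$.*

*Proof.* The residue fields are infinite. So $v\notin\Sigma$ if and only if $L$ has a generator whose minimal polynomial has coefficients in $\mathcal O_{\tilde v}$ and unit discriminant. For a given generator this is an open condition on $v$.

Suppose that $\Sigma=\emptyset$ and that no height one prime ramifies. By compactness, finitely many generators suffice for all $v$. Choose a finitely generated $K'\subseteq B$ with $K'^{alg}=B$, such that these generators all generate the same Galois extension $L'$ of $AK'$, of degree $[L:AB]$. By de Jong's theorem on alterations [dJ], we may enlarge $K'$ so that it is the function field of a smooth projective variety $Y$ over $E$.

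Consider a prime divisor of $Y_A$. If it is defined over $E$, its valuation is the Gauss extension of a valuation of $K'$, and it is unramified in $L'$. Otherwise it is a height one prime of $A\otimes K'$, and it is unramified by hypothesis and the remark ending 3.2.

By purity of the branch locus [SGA1, X.3.1], $L'$ defines an étale cover of $Y_A$. Since $Y$ is proper, this cover descends to $E$ [SGA1, X.1.8]. Thus $L'\subseteq AK'^{alg}=AB$, and $L=AB$. ∎

**3.6. Invariants of a wildly ramified valuation.** Let $v\in\mathcal V$ have rank one and residue field $k$, and let $w$ extend $\tilde v$ to $L$. Assume that the decomposition group $G_w$ is nontrivial and that the residue field of $w$ is $Ak$. Then $G_w$ is the inertia group. It is a $p$-group, because the value group is divisible.

Put $Q=AB/\mathcal O_{\tilde v}$. Let $\Phi(v)\subseteq Q/\wp Q$ be the image of
$$\{f\in AB:\ w(\wp(z)-f)>0\text{ for some }z\in L\}.$$
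This does not depend on $w$.

A valued field of rank one is dense in its henselisation, and in a henselian field every element of positive value lies in the image of $\wp$. So by Artin–Schreier theory, the displayed group modulo $\wp(AB)+\mathfrak m_{\tilde v}$ is $\operatorname{Hom}(G_w,\mathbb F_p)$. An element of $\wp(AB)+\mathcal O_{\tilde v}$ gives an unramified character of $G_w$, and such a character is trivial. Therefore $\Phi(v)\cong\operatorname{Hom}(G_w,\mathbb F_p)$ is finite and nonzero.

For a height one prime $\mathfrak q$ of $R=A\otimes k$, let $Q_\mathfrak q\subseteq Q$ be the image of
$$\{f/g:\ f\in A\otimes B,\ g\in A\otimes\mathcal O_v,\ \bar g\notin\mathfrak q\}.$$
Let $\mathcal D(v)$ be the set of $\mathfrak q$ such that $\Phi(v)$ is not contained in the image of $Q_\mathfrak q$. Finally put $N=B/\mathcal O_v$, a torsion-free $\Lambda$-module with $\wp N=N$.

**Lemma 3.7.** *The set $\mathcal D(v)$ is empty or a divisor of $A\otimes k$. The natural map $h(A,N)\to Q/\wp Q$ is injective. If $\mathcal D(v)$ is empty, then $\Phi(v)\subseteq h(A,N)$, and its support $U(v)\subseteq A$ has finite nonzero rank.*

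*Proof.* Since $B$ is algebraically closed, $k$ lifts to a subfield of $\mathcal O_v$ containing $E$. Fix such a lifting; the objects in the statement do not depend on it. Then $Ak\otimes_kB\subseteq AB$, and this ring meets $\mathcal O_{\tilde v}$ in $Ak\otimes_k\mathcal O_v$.

Every element of $AB$ can be written $f/g$ with $f\in A\otimes B$, $g\in A\otimes\mathcal O_v$ and $\bar g\neq0$. Write $g=\bar g-\varepsilon$, with $\varepsilon\in A\otimes\mathfrak m_v$. Because $v$ has rank one, the series
$$f/g=\sum_{j\geq0}f\varepsilon^j/\bar g^{\,j+1}$$
is a finite sum modulo $\mathcal O_{\tilde v}$. Hence
$$Q=Ak\otimes_kN,\qquad Q_\mathfrak q=R_\mathfrak q\otimes_kN.$$
The module $N$ is torsion-free over $\Lambda_k$. By Lemma 2.2, the groups $h_k(R_\mathfrak q,N)$ and $h_k(R,N)=h(A,N)$ embed in $h_k(Ak,N)=Q/\wp Q$.

Let $M\subseteq Ak$ be the support of $\Phi(v)$ over $\Lambda_k$. It is the saturation of a submodule generated by finitely many elements $u_1,\dots,u_r$. Each $R_\mathfrak q$ is saturated in $Ak$, being a valuation ring containing $k$. So $\mathfrak q\notin\mathcal D(v)$ if and only if $M\subseteq R_\mathfrak q$, that is, if and only if all the $u_i$ lie in $R_\mathfrak q$. Thus $\mathcal D(v)$ is the set of poles of the $u_i$.

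If this set is empty, then $M\subseteq R$, and so $\Phi(v)\subseteq h(A,N)$. The support $U(v)$ has nonzero rank because $h(E,N)=N/\wp N=0$ and $\Phi(v)\neq0$. ∎

**Lemma 3.8.** *Let $T$ be a homeomorphism of a nonempty compact metrisable space that is covered by countably many analytic sets. Then one of these sets contains both $v$ and $T^N(v)$, for some point $v$ and some $N\geq1$.*

*Proof.* By the Krylov–Bogolyubov theorem there is an invariant Borel probability measure. Analytic sets are universally measurable [K, 21.10], so one of the sets has positive measure. Its translates cannot be pairwise disjoint. ∎

## 4. The main result

**Proposition 4.1.** *Let $(A,B)$ be a pair over $E$ such that $AB$ has a proper finite $\sigma$-stable extension. Then $A$ is non-orthogonal to a fixed field, or some element of $A\setminus E$ is additive over $E$.*

*Proof.* Let $L$ be such an extension. We may take it to be Galois.

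**Step 1.** *Reductions.*

Intersect everything with a countable elementary substructure of $\Omega$, expanded by predicates for $E,A,B,AB,L$. The hypothesis is preserved, and the new $A$ is independent from the old $E$ over the new one. By 1.3 it therefore suffices to treat countable fields.

Applying Lemma 3.1 on each side, we may assume that $A$ and $B$ have finite transcendence degree over $E$. We argue by induction on $\operatorname{tr.deg}(B/E)$, for all powers of $\sigma$ simultaneously. By 1.3 and 2.1, the conclusion for a power of $\sigma$ implies the conclusion for $\sigma$. When $B=E$ the hypothesis cannot hold.

If some height one prime of $A\otimes B$ ramifies in $L$, then the ramified primes form an invariant divisor, and Proposition 3.3 applies. So assume that none does. By Lemma 3.5, $\Sigma$ is nonempty and compact, and $\sigma$ acts on it as a homeomorphism.

**Step 2.** *An invariant with countably many values.*

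Let $v\in\Sigma$. It is nontrivial and of finite rank, so it has a unique coarsening $v_1$ of rank one. The residue field $k$ of $v_1$ is algebraically closed, and $\operatorname{tr.deg}(k/E)<\operatorname{tr.deg}(B/E)$. Let $w$ extend $\tilde v_1$ to $L$. The group $G_w$ is nontrivial, since it contains an inertia group of $\tilde v$. The residue field $\ell$ of $w$ is a finite Galois extension of the perfect field $Ak$. Define $\iota(v)$ as follows.

1. If $\ell\neq Ak$, then $\iota(v)$ is the isomorphism class of $(k,\ell)$.
2. If $\ell=Ak$ and $\mathcal D(v_1)\neq\emptyset$, then $\iota(v)$ is the isomorphism class of $(k,\mathcal D(v_1))$.
3. If $\ell=Ak$ and $\mathcal D(v_1)=\emptyset$, then $\iota(v)$ is the submodule $U(v_1)$ of $A$.

Here isomorphisms are the identity on $A$ and restrict to $E$-isomorphisms between the fields $k$. The value $\iota(v)$ does not depend on $w$.

There are finitely many possibilities for $k$ up to isomorphism. All the fields involved are countable, and each datum is determined by finitely many elements. So $\iota$ takes only countably many values.

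The fibres of $\iota$ are analytic. Indeed, $v\mapsto v_1$ is Borel: an element $b$ lies in $\mathfrak m_{v_1}$ exactly when for each $b'\neq0$ there is $n$ with $v(b^n)>v(b')$. To say that $\iota(v)$ has a given value is to assert the existence of a subset $\mathcal O_w$ of $L$, and of a residue map onto a fixed countable field, satisfying certain conditions. By the definitions in 3.6, these conditions involve only quantification over countable sets.

**Step 3.** *Recurrence.*

By Lemma 3.8 there are $v\in\Sigma$ and $N\geq1$ with $\iota(v)=\iota(\sigma^Nv)$. Since $\sigma^N$ preserves $A$, $B$ and $L$, it carries the data attached to $v$ onto those attached to $\sigma^Nv$.

In the third case, $U(v_1)/E$ is a nonzero finite-dimensional subspace of $A/E$ that is stable under $\sigma^N$. So $A\setminus E$ contains an additive element.

In the first two cases, $\sigma^N$ induces an isomorphism from $k$ onto the residue field of $\sigma^Nv_1$. Compose it with an $E$-isomorphism back to $k$ witnessing $\iota(v)=\iota(\sigma^Nv)$. This gives an automorphism $\tau$ of $k$ extending $\sigma^N|_E$, such that $\sigma^N\otimes\tau$ preserves $\ell$, respectively $\mathcal D(v_1)$. Embed $(k,\tau)$ in $\Omega[N]$ over $E$, independently of $A$. In the first case the induction hypothesis applies to the pair $(A,k)$. In the second, Proposition 3.3 does. ∎

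**Theorem 4.2.** *Let $a$ be a finite tuple and $A=\operatorname{acl}(Ea)$. The following are equivalent.*

* **(a)** *$tp(a/E)$ is stationary.*
* **(b)** *For every pair $(A,B)$ over $E$, the field $AB$ has no proper finite $\sigma$-stable extension.*
* **(c)** *For every pair $(A,B)$ over $E$, no element of $\operatorname{acl}(AB)\setminus B$ is additive over $B$.*
* **(d)** *$tp(a/E)$ is orthogonal to the fixed fields, and no element of $A\setminus E$ is additive over $E$.*

*Moreover, $tp(a/E)$ is stable and stably embedded if and only if, for every $F\supseteq E$, no element of $\operatorname{acl}(Fa)\setminus F$ is additive over $F$.*

*Proof.* If (a) holds, then so does its analogue for every non-forking extension $tp(a/B)$. Proposition 2.4 and Lemma 1.5, applied over $B$, then give (c). Elements of fixed fields are additive, so (c) implies (d). Proposition 4.1 shows that (d) implies (b).

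Assume (b). Two non-forking extensions of $tp(a/E)$ to $B$ give isomorphic difference fields $AB$. By 1.2(a) the isomorphism extends to their algebraic closures, and this proves (a).

The last assertion follows by applying the equivalence of (a) and (c) to all extensions of the type, using the remark after Lemma 1.5. ∎

**Corollary 4.3.** *Every trivial type of SU-rank $1$ is stable and stably embedded.*

*Proof.* Otherwise there are a realisation $a$, a field $F$, and an element $c\in\operatorname{acl}(Fa)\setminus F$ lying in an $F$-definable subgroup $H$ of $\mathbb G_a$ of finite rank. The type $tp(c/F)$ is trivial of rank $1$.

Let $\bar c=(c_1,\dots,c_m)$ be independent realisations of it, and put $s=\sum c_i$. Let $\bar c'$ realise $tp(\bar c/\operatorname{acl}(Fs))$, independently of $\bar c$ over $Fs$. Since $c_i=\sum_jc'_j-\sum_{j\neq i}c_j$, triviality gives $c_i\in\operatorname{acl}(F\bar c')$ for every $i$. Hence $\bar c\in\operatorname{acl}(Fs)$, and $m\leq SU(H)$. This is false for large $m$. ∎

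**Corollary 4.4.** *Let $H$ be a definable subgroup of an algebraic group, and let $G$ be the identity component of its Zariski closure. Then $H$ is stable and stably embedded if and only if $H$ is modular and $G$ is semi-abelian. In particular, no infinite definable subgroup of $\mathbb G_a$ is stable and stably embedded.*

*Proof.* We may assume that $H\subseteq G$ and that everything is defined over $E$.

Suppose that $H$ is stable and stably embedded. By Theorem 4.2 and 1.4 it is modular. Take $g,x\in H$ that are independent and Zariski generic in $G$. Applying $(*)$ to $(x,gxg^{-1})$ over $\operatorname{acl}(Eg)$ shows that conjugation by $g$ is defined over $E$. As $g$ is generic, $G$ is commutative.

If $G$ is not semi-abelian, then multiplication by $p$ has infinite kernel, and $G/pG$ is a nonzero vector group. So there is a surjection $G\to\mathbb G_a$ over $E$. The image of $x$ is additive over $E$ and does not lie in $E$, contradicting Theorem 4.2.

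Conversely, let $H$ be modular and $G$ semi-abelian. Suppose that $a\in H$ and that $c\in\operatorname{acl}(Fa)\setminus F$ is additive over $F$. Replacing $a$ by $(a,\sigma(a),\dots,\sigma^r(a))$, we may assume that $c\in F(a)^{alg}$. By Lemma 2.5, after extending $F$ independently and translating $c$, we may assume that $c$ lies in a modular subgroup of $\mathbb G_a$ defined over $F$.

By $(*)$, the locus of $(a,c)$ is a coset of a connected subgroup $T$ of $G\times\mathbb G_a$. The map $T\to G$ has finite kernel, so $T$ is $p$-divisible. But $T$ maps onto $\mathbb G_a$, which is impossible. ∎

The converse direction is part (1) of [CH2, Theorem 4.4]. Parts (2) and (3) of that theorem follow from it by Steps 1 and 3 of the proof given there.

**4.5. Algebraic dynamics.** Let $E$ be algebraically closed with trivial $\sigma$, and let $\phi\in E(x)$ be nonconstant, of degree $d$ not a power of $p$. Let $\psi$ and $\chi$ be dominant rational self-maps of varieties $Y$ and $Z$ over $E$, and let $Z\dashrightarrow\mathbb P^1\times Y$ be dominant, generically finite and equivariant. We show that
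$$E(Z)\subseteq E(x)^{alg}\,E(Y)^{alg},$$
which is the statement that opened the paper.

Let $\sigma$ act on the function fields through $\phi,\psi,\chi$, and put $A=\operatorname{acl}(Ex)$. For a pair $(A,B)$ and $c\in B(x)^{alg}\setminus B$, the ratio
$$[B(c,\sigma^Nc):B(\sigma^Nc)]\,/\,[B(c,\sigma^Nc):B(c)]$$
does not depend on $c$, by multiplicativity of degrees. So it equals $d^N$. For an element of a fixed field it is a power of $p$ for some $N$. Hence $tp(x/E)$ is orthogonal to the fixed fields, and being of rank $1$ it is modular.

If $c\in A\setminus E$ were additive, it would span a $\sigma$-space of dimension $1$ by Lemma 2.5. The locus of $(c,\sigma c)$ would then be a coset of a subgroup of $\mathbb G_a^2$, and the ratio would again be a power of $p$. So condition (d) of Theorem 4.2 holds.

The inversive closure of $E(Z)$ is finite over that of $E(\mathbb P^1\times Y)$. The claim now follows from condition (b).

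## 5. Covers of modular types

**5.1. Minimality.** Let $A\neq E$ have finite transcendence degree over $E$. Call it *minimal* over $E$ if, for every $N\geq1$ and every algebraically closed $\sigma^N$-stable field $C\supseteq E$, either $A\subseteq C$ or $A$ is independent from $C$ over $E$. This says that a transcendence basis of $A$ has eventual SU-rank $1$, in the sense of [CH2, 1.2]. It is preserved by passing to powers of $\sigma$ and by independent extension of the base.

**Theorem 5.2.** *Let $(A,B)$ be a pair over $E$ with $A$ modular, and let $L$ be a finite $\sigma$-stable Galois extension of $AB$.*

1. *$\operatorname{Gal}(L/AB)$ is a $p$-group.*
2. *If $A$ is minimal, the group is elementary abelian, and $L$ is generated by solutions of equations $z^p-z=\sum a_ib_i$, where the $a_i\in A$ and $b_i\in B$ are additive over $E$.*

*Proof.* **Step 1.** *It suffices to show that the group is elementary abelian when $A$ is minimal.*

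Choose a chain $E=A_0\subset\dots\subset A_r=A$ of algebraically closed fields stable under a power of $\sigma$, of greatest possible length. By modularity each $A_{i+1}$ is minimal over $A_i$. Put $B'=(A_1B)^{alg}$. Then $\operatorname{Gal}(L/AB)$ is an extension of $\operatorname{Gal}(L\cap B'/A_1B)$ by $\operatorname{Gal}(LB'/AB')$. Induction on $r$ reduces the first assertion to the minimal case.

Suppose the group is elementary abelian. By Proposition 3.3, no height one prime of $A\otimes B$ ramifies in $L$. Since $A\otimes B$ is a union of smooth $E$-algebras, purity shows that $L$ comes from an étale cover of $A\otimes B$. By Artin–Schreier theory, $L$ corresponds to a finite $\sigma$-stable subgroup $\Phi$ of $(A/E)\otimes_D(B/E)$. The smallest subspaces $V,W$ with $\Phi\subseteq V\otimes_DW$ are $\sigma$-spaces. This gives the stated generators.

From now on $A$ is minimal. We may replace $\sigma$ by a power and, by 1.2(b), extend the base independently.

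**Step 2.** *Passing to a vector group.*

By Proposition 4.1 we may assume that $A/E$ contains a nonzero $\sigma$-space $V$. By Lemma 2.5 and minimality, a basis of $V$ lifts to a transcendence basis of $A$. Let $n=\dim V$. For the same reason $V$, and hence $V^*$, has no proper nonzero subspace stable under a power of $\sigma$, even after extension of the base. We refer to this as *simplicity*.

Let $U\subseteq A$ be the preimage of $V$, and let $u\mapsto u'$ be an $E$-isomorphism of $A$ onto a copy $A'$ independent from $AB$. The $A'$-span of the elements $u-u'$, for $u\in U$, is stable under $\sigma$ and $\mathrm{Fr}^{\pm1}$. By linear disjointness it meets $A'$ only in $0$. So, after extending the base to $A'$, we have a $\sigma$-stable torsion-free $\Lambda$-module $\mathcal M\subseteq A$ of rank $n$ that spans $V$.

A *lattice* is a finitely generated submodule $M\subseteq\mathcal M$ of rank $n$. It is free, and $X_M=\operatorname{Spec}E[M]$ is the perfection of $\mathbb G_a^n$, with $M$ as its module of additive functions. For lattices $M\subseteq M'$, the map $X_{M'}\to X_M$ is an étale isogeny. By simplicity, $\bigcap_i\sigma^iM$ is zero or a lattice. There are therefore two cases.

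* *Case I:* some lattice is $\sigma$-stable. We then replace $\mathcal M$ by that lattice.
* *Case II:* $\bigcap_i\sigma^iM=0$ for every lattice $M$.

Let $a$ be a basis of a lattice. By [CH2, Lemma 3.14], there are a field $B_1$ independent from $AB$ over $E$, and a finite $\sigma$-stable Galois extension $L''$ of the difference field generated by $a$ over $BB_1$, such that $L\subseteq\operatorname{acl}(AB_1)L''$. Put $F=\operatorname{acl}(BB_1)$ and $L'=L''F(\mathcal M)$. By 1.2(b), $\operatorname{Gal}(L/AB)$ is a subquotient of $\operatorname{Gal}(L'A/AF)$. It suffices to show that the latter is elementary abelian.

Choose a lattice $M$, equal to $\mathcal M$ in Case I, such that $L'$ descends to a Galois extension $L_0$ of $F(M)$ with the same group $G$. Let $X$ be the base change of $X_M$ to $F$, with coordinates $x_i$ forming a basis of $M$. Let $X^*$ be another copy of the same group, with coordinates $y_i$. We use $\overline{\mathbb Q}_\ell$-sheaves with $\ell\neq p$; perfection does not affect them. Let $\mathcal L$ be the Artin–Schreier sheaf of $\sum x_iy_i$ on $X\times X^*$, and $\mathcal L_c$ its restriction to $X\times\{c\}$.

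For an irreducible lisse sheaf $\mathcal F$ on $X$, put
$$T(\mathcal F)=\{(t,c)\in X\times X^*:\ t^*\mathcal F\otimes\mathcal L_c\cong\mathcal F\},$$
where $t^*$ is pull-back by translation. This is a subgroup. It is constructible, being the set where $H^{2n}_c(X,t^*\mathcal F\otimes\mathcal F^\vee\otimes\mathcal L_c)\neq0$. Hence it is closed, and its formation commutes with extension of $F$. Steps 3 to 5 prove the following.

> **Claim.** *$L_0$ is étale over $X$. For the sheaf $\mathcal F$ given by any irreducible representation of $G$, the group $T(\mathcal F)$ contains an algebraic subgroup defined over $E$ that projects onto $X$.*

**Step 3.** *The claim in Case II.*

Let $\hat X=\operatorname{Spec}F[\mathcal M]$, and let $\Gamma_i$ be the Galois group of $\hat X$ over $\operatorname{Spec}F[\sigma^iM]$. It consists of translations by $E$-points. Since $L'=\sigma^i(L_0)F(\mathcal M)$, every element of $\Gamma_i$ lifts to an automorphism of $L'$ commuting with $G$.

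Let $\Gamma\subseteq X(E)$ be the image of $\sum_i\Gamma_i$. An element of $M$ that vanishes on $\Gamma$ lies in every $\sigma^iM$, and so is zero. Thus $\Gamma$ is Zariski dense. The branch locus of $L_0$ is invariant under $\Gamma$, and is therefore empty.

For $t\in\Gamma$, the sheaves $t^*\mathcal F$ and $\mathcal F$ have isomorphic irreducible pull-backs to $\hat X$. So they differ by a character of $\Gamma_0$. A nontrivial such character comes from an isogeny of vector groups over $E$ with kernel $\mathbb F_p$, and so is $\mathcal L_c$ for some $c\in X^*(E)$. The Zariski closure of the group of $E$-points of $T(\mathcal F)$ therefore projects onto $X$.

**Step 4.** *Invariant subvarieties in Case I.*

Here $\sigma$ acts on $X$ through a matrix in $GL_n(\Lambda)$. Let it act on $X^*$ through the dual matrix. By 2.3, $\mathcal L$ is then invariant. We have $n\geq2$, since the units of $\Lambda$ are the elements $\lambda\mathrm{Fr}^m$ and $A$ is modular. Let $H\subseteq X(\Omega)$ and $H^*\subseteq X^*(\Omega)$ be the groups defined by the corresponding difference equations. The group $H$ is modular. We show that $H^*$ is too.

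Take a type $q$ of SU-rank $1$ realised in $H^*$, over some base. By simplicity, a long enough sum of differences of independent realisations of $q$ is Zariski generic in $X^*$. If $q$ is modular, then so is $H^*$.

Otherwise this generic point is non-orthogonal to a fixed field. Taking coefficients of a minimal polynomial, we get a nonconstant rational function on $X^*$, over some base, that is fixed by some $\tau=\sigma^N\mathrm{Fr}^m$. Writing it in lowest terms gives a nonconstant $P$ in the perfect polynomial ring with $\tau(P)=\lambda P$ for a constant $\lambda$.

Define the weight of a monomial to be the sum of the base $p$ digits of its exponents. Choose $P$ as above, over any base, so that the largest weight of its monomials is as small as possible. For generic $c\in H^*$, the polynomial $P(y+c)-P(y)$ satisfies the same equation and has smaller weight. So it is constant, and $P-P(0)$ is additive. Then $P$ spans a $\sigma^N$-stable line in the base change of $V^*$. This contradicts simplicity, since $n\geq2$.

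Thus $H\times H^*$ is modular, and the same holds for every power of $\sigma$. By $(*)$, an irreducible subvariety of $X\times X^*$ stable under a power of $\sigma$ is a coset of a subgroup defined over $E$. By simplicity its dimension is $0$, $n$ or $2n$. In particular neither $X\times X^*$ nor $X$ contains a $\sigma$-invariant hypersurface. By purity, $L_0$ is étale over $X$.

**Step 5.** *The claim in Case I.*

After replacing $\sigma$ by a power, $\mathcal F$ is $\sigma$-invariant. The sheaf $\mathcal F(x+t)\otimes\mathcal F^\vee(x)$ on $X\times X$ is irreducible, since it is $\mathcal F\boxtimes\mathcal F^\vee$ in other coordinates. Shift it by $[2n]$ and take its Fourier–Deligne transform $\mathcal W$ in the variable $x$. This transform preserves irreducible perverse sheaves [Lau, 1.3.2]. So $\mathcal W$ is an irreducible perverse sheaf on $X\times X^*$, with stalks
$$\mathcal W_{(t,c)}=R\Gamma_c(X,\ t^*\mathcal F\otimes\mathcal F^\vee\otimes\mathcal L_c)[3n].$$
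It is $\sigma$-invariant, by transport of structure. Its cohomology in degree $-n$ is nonzero exactly at the points of $T(\mathcal F)$, and in particular at the origin.

The support $S$ of $\mathcal W$ is irreducible and invariant, so $\dim S$ is $0$, $n$ or $2n$.

* If $\dim S=0$, the stalks lie in degree $0$. This is false at the origin.
* If $\dim S=2n$, then $\mathcal W$ is the intermediate extension of a lisse sheaf on a dense open set. By purity the branch locus of that sheaf is an invariant hypersurface or is empty. So it is empty, $\mathcal W$ is lisse, and all stalks lie in degree $-2n$. This is again false at the origin.

Hence $\dim S=n$, and the generic stalk along $S$ lies in degree $-n$. It follows that $S=T(\mathcal F)$. By Step 4 this subgroup is defined over $E$. Its intersection with $\{0\}\times X^*$ is finite, because $\mathcal F\otimes\mathcal F^\vee$ has finitely many constituents. So it projects onto $X$, and the claim is proved.

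**Step 6.** *Conclusion.*

Let $F'$ be a copy of $F$ over $E$, independent from $AF$, and let $\mathcal F'$ be the corresponding copy of $\mathcal F$. By the claim, $T(\mathcal F)$ and $T(\mathcal F')$ contain a common subgroup projecting onto $X$. So over $F''=\operatorname{acl}(FF')$, the sheaf $\mathcal F\otimes\mathcal F'^\vee$ is isomorphic to all its translates. The same holds for each irreducible constituent $\mathcal G$, since the stabiliser of $\mathcal G$ is a closed subgroup of finite index in $X$.

The sheaf $\mathcal G(x+t)\otimes\mathcal G^\vee(x)$ on $X\times X$ is irreducible. Consider its restriction to the geometric generic fibre of $(x,t)\mapsto t$. The fundamental group of that fibre has a nonzero invariant vector, and its image is a normal subgroup of the monodromy group. So it acts trivially. Therefore $\mathcal G$ has rank one, and restricting to $x=0$ gives $\mathcal G(x+t)\cong\mathcal G(x)\boxtimes\mathcal G(t)$. As $X$ is killed by $p$, the sheaf $\mathcal G^{\otimes p}$ is trivial.

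Now $\mathcal F'$ becomes trivial over $\operatorname{acl}(AF')$. So over $\operatorname{acl}(AF')F''$, every irreducible representation of $G$ restricts to a sum of characters of order dividing $p$. By 1.2(b), $\operatorname{Gal}(L'A/AF)$ is elementary abelian. ∎

Let $H$ be an infinite modular $E$-definable subgroup of $\mathbb G_a$. Call it *minimal* if $\operatorname{acl}(Ea)$ is minimal over $E$ for every $a\in H\setminus E$. In that case let $V_H$ be the $\sigma$-space spanned by the transforms of $a$ in $\operatorname{acl}(Ea)/E$. It does not depend on $a$ up to isomorphism, because an additive difference polynomial over $E$ sends $a$ into $E$ exactly when it is finite-valued on $H$.

**Theorem 5.3.** *Let $H$ be a minimal modular $E$-definable subgroup of $\mathbb G_a$. The structure induced on $H$ by the $E$-definable sets is stable if and only if $V_H\not\cong V_H^*$.*

*Proof.* Write $V=V_H$. As in Step 2 above, $V$ and $V^*$ are simple, and $\dim V$ is the transcendence degree of $\operatorname{acl}(Ea)$ over $E$.

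Suppose $V\not\cong V^*$. Let $C\subseteq H$, put $B=\operatorname{acl}(EC)$, and take $a\in H\setminus B$. Then $A=\operatorname{acl}(Ea)$ is independent from $B$. The field $B$ is the algebraic closure of an independent family of fields $\operatorname{acl}(Ec)$ with $c\in C\setminus E$. By the dimension bound in Lemma 2.5, every $\sigma$-space in $A/E$ lies in $V$, and every $\sigma$-space in $B/E$ lies in a direct sum of copies of $V$. So there is no nonzero equivariant map $V^*\to B/E$, and the group (1) has no nonzero fixed element.

Let $L$ be a finite $\sigma$-stable Galois extension of $AB$. By Theorem 5.2 its group $G$ is abelian, and is dual to a subgroup of (1). So $\sigma$ fixes no nontrivial element of $G$. Hence $g\mapsto g^{-1}\sigma g\sigma^{-1}$ is a bijection of $G$, and all extensions of $\sigma$ to $L$ are conjugate. By 1.2(a), $tp(a/E)$ determines $tp(a/B)$. There are thus at most $|C|+2^{|E|}$ types of elements of $H$ over $C$, and the induced structure is stable.

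Suppose $V\cong V^*$. Let $a,b$ be independent realisations of a non-algebraic type $q$ over $E$ in $H$. By Proposition 2.4 there are finite tuples $a'\supseteq a$ in $\operatorname{acl}(Ea)$ and $b'\supseteq b$ in $\operatorname{acl}(Eb)$ whose types have two different independent amalgams. By the independence theorem, independent tuples $(a'_1,\dots,a'_r,b'_1,\dots,b'_r)$ of realisations have at least $2^{r^2}$ types over $E$. At most $\mu^{2r}$ of these restrict to a given type of $(a_1,\dots,a_r,b_1,\dots,b_r)$, where $\mu$ does not depend on $r$. So for large $r$, independent $2r$-tuples of realisations of $q$ have more than one type.

Dividing in the induced structure agrees with dividing in $\Omega$, and $E$ contains all imaginaries algebraic over it. If that structure were stable, $q$ would be stationary in it, and such tuples would have only one type. ∎

For example, take the modular group $\sigma(x)=x^p-x$ of [CH1, Example 6.5]. It is minimal, having transcendence degree $1$. Here $\sigma$ acts on $V_H$ by $\mathrm{Fr}-1$, and on $V_H^*$ by $(\mathrm{Fr}^{-1}-1)^{-1}$. The map "top degree minus bottom degree in $\mathrm{Fr}$" extends to a homomorphism $D^\times\to\mathbb Z$. It is an isomorphism invariant of one-dimensional $\sigma$-spaces, and takes the values $1$ and $-1$ on these two. So the induced structure is stable, although the group is not stably embedded.

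**5.4. Problem.** Theorem 5.3 is proved here only for minimal groups. Is the structure induced on an arbitrary modular subgroup of $\mathbb G_a$ stable exactly when no composition factor of its $\sigma$-space is dual to a composition factor?
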